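# A short proof of the stability of transonic jets with strong rarefaction waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A supersonic stream that leaves a convex corner into still gas of lower pressure expands through a strong rarefaction wave and is bounded by a characteristic discontinuity. Ding and Yuan proved that this pattern is stable under small BV perturbations of the incoming flow, for the two-dimensional steady full Euler system. We give a short proof of their theorem. If wave strengths are measured by jumps of Riemann invariants and of the pressure, the rarefaction acts on the waves that meet it through a nilpotent matrix, which constant weights make arbitrarily small. Glimm's original functional is then nonincreasing, however strong the rarefaction is, and its excess over the background value bounds the perturbation.

## 1. Introduction

Consider a steady supersonic stream that flows along the wall $\{x<0,\ y=0\}$ and, past a convex corner at the origin, meets a gas at rest. If the stream has the higher pressure, it turns and expands through a centered rarefaction wave. A vortex sheet and entropy wave then separates it from the still gas. The question is whether this pattern survives non-smooth perturbations of the incoming stream.

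For a polytropic gas with exponent $\gamma>1$, the state $U=(u,v,p,\rho)$ of velocity, pressure and density obeys

$$\partial_xW(U)+\partial_yH(U)=0,\tag{1.1}$$

$$W=\big(\rho u,\ \rho u^2+p,\ \rho uv,\ \tfrac12\rho uB\big),\qquad H=\big(\rho v,\ \rho uv,\ \rho v^2+p,\ \tfrac12\rho vB\big).$$

Here $B=q^2+2c^2/(\gamma-1)$, $q=\sqrt{u^2+v^2}$ and $c=\sqrt{\gamma p/\rho}$. The entropy is $S=c_v\ln(p\rho^{-\gamma}/\kappa)$, with constants $c_v,\kappa>0$.

Put $\theta=\arctan(v/u)$, $M=q/c$ and $\mu=\arcsin(1/M)$. In the region $\mathcal O=\{p>0,\ \rho>0,\ u>c\}$ the system is hyperbolic in the $x$-direction, with eigenvalues

$$\lambda_1=\tan(\theta-\mu)<\lambda_2=\tan\theta<\lambda_3=\tan(\theta+\mu).$$

The first and third fields are genuinely nonlinear. The second is double and linearly degenerate. The Riemann invariants of the third field are

$$z=\theta+\nu(M),\qquad \sigma=(p\rho^{-\gamma},B),\qquad\text{where}\quad \nu(M)=\int_1^M\frac{\sqrt{t^2-1}}{t\,(1+\frac{\gamma-1}2t^2)}\,dt .$$

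The still gas has the constant state $\bar U=(0,0,\bar p,\bar\rho)$. The stream occupies the unknown domain $\Omega_g=\{x>0,\ y>g(x)\}$, with $g(0)=0$, and

$$U(0,y)=U_0(y)\quad\text{for }y>0,\qquad\quad p=\bar p,\quad g'=v/u\quad\text{on }y=g(x).\tag{1.2}$$

**Definition 1.1.** Let $g$ be Lipschitz and let $U\in L^\infty(\Omega_g)$ have bounded variation in $y$. We call $(U,g)$ an *entropy solution* of (1.1), (1.2) if the following hold.

(i) The trace $U_g(x)=U(x,g(x)+)$ satisfies the boundary conditions in (1.2) for a.e. $x$, and for all $\varphi\in C_c^\infty(\mathbb R^2)$,

$$\iint_{\Omega_g}\big(W(U)\varphi_x+H(U)\varphi_y\big)\,dx\,dy+\int_0^\infty\big(H(U_g)-g'W(U_g)\big)\varphi(x,g(x))\,dx+\int_0^\infty W(U_0)\varphi(0,y)\,dy=0 .$$

(ii) The inequality $\partial_x(\rho uS)+\partial_y(\rho vS)\ge0$ holds, in the sense that for all such $\varphi\ge0$,

$$\iint_{\Omega_g}\rho S\,(u\varphi_x+v\varphi_y)\,dx\,dy+\int_0^\infty\rho_0u_0S_0\,\varphi(0,y)\,dy\le0 .$$

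Fix $U_+=(u_+,0,p_+,\rho_+)\in\mathcal O$. Let $p_*\in[0,p_+)$ be the infimum of the pressures that can be reached from $U_+$ along the curve $z=z_+$, $\sigma=\sigma_+$ without leaving $\mathcal O$. With $|\cdot|$ denoting the maximum norm, set

$$D_\delta=\{U:\ |z-z_+|<\delta,\ \ |\sigma-\sigma_+|<\delta,\ \ \bar p-\delta<p<p_++\delta\}.$$

**Theorem 1.2** (Ding–Yuan [6]). *Let $p_*<\bar p<p_+$. For $U_0\equiv U_+$, problem (1.1), (1.2) has a background solution $(U_{\rm b},g_{\rm b})$ with $u_{\rm b}>c_{\rm b}>0$, formed by a centered 3-rarefaction wave and a straight free boundary.*

*Moreover, there are $\varepsilon_0,M_0>0$ such that, if*

$$U_0(+\infty)=U_+,\qquad \mathrm{TV}\,U_0<\varepsilon\le\varepsilon_0,\tag{1.3}$$

*then the problem has an entropy solution $(U,g)$ with $U\in D_{M_0\varepsilon}$ a.e. in $\Omega_g$ and, for a.e. $x>0$,*

$$|g'(x)-g_{\rm b}'(x)|\le M_0\varepsilon,\tag{1.4}$$

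$$\big|\mathrm{TV}\{p(x,\cdot);(g(x),\infty)\}-\mathrm{TV}\{p_{\rm b}(x,\cdot);(g_{\rm b}(x),\infty)\}\big|\le M_0\varepsilon .\tag{1.5}$$

**Remark 1.3.** This contains the main theorem of [6]. The hypothesis there, $\|U_0-U_+\|_{L^1}+\mathrm{TV}\,U_0<\varepsilon$, implies (1.3). The pressure threshold there is an unspecified positive number, while here every background with $u_{\rm b}>c_{\rm b}$ is allowed. Our $D_\delta$ is the set $D(U_+,\delta)$ of [6], with the integral $I(q,B)$ of that paper taken from the sonic speed, so that $I=\nu$. In Definition 1.1 we have parametrized the boundary integral by $x$ and written out the initial term of the entropy inequality.

We turn to earlier work. Chen, Kukreja and Yuan [3, 4] treated the jet without a strong wave, and Kukreja, Yuan and Zhao [8] the jet with a strong shock. Strong rarefactions along a bending wall were studied by Zhang [15] and by Chen, Kuang and Zhang [2]. For the Cauchy problem, Lewicka [10, 11] treated a strong rarefaction of a general system under a weighted stability condition. The proof in [6] develops the front tracking approach of [2, 15]. It separates strong fronts from weak ones by generation orders, and weights weak and non-physical fronts exponentially by the amount of strong rarefaction they have yet to cross. The resulting functional has nine constants and is checked in six cases.

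The proof below needs none of these devices. We measure 1-, 2- and 3-waves by the jumps $\alpha_1=[z]$, $\alpha_2=[\sigma]$, $\alpha_3=[p]$, and use the norm

$$\|\alpha\|=K^2|\alpha_1|+K^3|\alpha_2|+|\alpha_3| .$$

There are two observations.

- In this norm, the constant in Glimm's interaction estimate is $O(1/K)$ near the whole rarefaction curve, while the rarefaction has strength $p_+-\bar p$ for every $K$. For large $K$, Glimm's argument for small data therefore applies.
- The background minimizes the total strength among wave patterns that join the pressure $\bar p$ to $U_+$. The same functional therefore gives the $O(\varepsilon)$ estimates.

Since no wave has to be followed individually, we can use the random choice method.

The scheme, the functional and the consistency argument are Glimm's [7], as is the use of Riemann invariants to improve interaction estimates. Adapted coordinates and weighted strengths for data of large variation appear in Schochet [12], Temple and Young [13] and Lewicka [10, 11]. Giving extra weight to waves that approach a boundary is standard [1, 3]. The double-difference argument in Lemma 4.1 is a version of the usual proof of Glimm's estimate; compare Yong [14]. Apart from textbook analysis, we quote only the classical description of elementary waves in §2.1.

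In §2 we solve the Riemann problems near the background. The scheme is defined in §3 and estimated in §4, and its limit is identified in §5. Constants $C$ depend only on the gas, $U_+$ and $\bar U$. Until $K$ is fixed in §4.3, they are independent of $K$. We write $a^\pm=\max(\pm a,0)$.

## 2. Elementary Waves and Riemann Problems

### 2.1. Wave curves

The pair $(\sigma,p)$ determines $\rho,c,q,M$, and then $z$ determines $\theta$. Thus $(z,\sigma,p)\in\mathbb R\times\mathbb R^2\times\mathbb R$ are smooth coordinates on $\mathcal O$. **In §§2–4, states in $\mathcal O$ are written in these coordinates.** Let $e=(0,0,1)$.

We use the following classical facts ([5, 9]; see also [2, §2]).

* Two states with the same $p$ and $\theta$ are joined by a contact discontinuity of slope $\tan\theta$.
* For $i=1,3$, a centered $i$-rarefaction joins a lower state to an upper one along any arc in $\mathcal O$ on which $\lambda_i$ increases and the $i$-Riemann invariants are constant. These invariants are $(\theta-\nu,\sigma)$ for $i=1$ and $(z,\sigma)$ for $i=3$.
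* The upper states of the weak admissible $i$-shocks with lower state $U$ form a smooth half-curve, depending smoothly on $U$. It continues the rarefaction half-curve with second-order contact at $U$. These shocks satisfy the entropy inequality, and their slopes tend to $\lambda_i(U)$ as their strengths tend to zero.

Along a 1-rarefaction curve, both $\lambda_1$ and $z$ have positive derivative with respect to $M$. Along a 3-rarefaction curve, both $\lambda_3$ and $p$ have negative derivative with respect to $M$. We may therefore define the *strength* of an $i$-wave as the jump, upper value minus lower value, of the $i$-th entry of $(z,\sigma,p)$. Rarefactions have positive strength and shocks have negative strength.

Let $\Phi_i(a;U)$ be the upper state of the $i$-wave with strength $a$ and lower state $U$. By the second-order contact, $\Phi_i$ is $C^2$ in $(a,U)$. Furthermore,

$$\Phi_3(a;U)=U+ae\qquad\text{for }a\ge0,\tag{2.1}$$

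as long as the segment stays in $\mathcal O$, and

$$\Phi_i(a';\Phi_i(a;U))=\Phi_i(a+a';U)\qquad\text{if }i=2,\text{ or if }i\in\{1,3\}\text{ and }a,a'\ge0.\tag{2.2}$$

For $\alpha=(\alpha_1,\alpha_2,\alpha_3)\in\mathbb R\times\mathbb R^2\times\mathbb R$, put

$$\Phi(\alpha;U)=\Phi_3\big(\alpha_3;\Phi_2(\alpha_2;\Phi_1(\alpha_1;U))\big).$$

A 1-wave preserves $\sigma$ to first order, and a 2-wave preserves $p$. Together with (2.1), this shows that for every $r\ge0$,

$$\partial_\alpha\Phi(re;U)=J(U),\qquad J(U)\xi=\big(\xi_1+\ell(U)\cdot\xi_2,\ \ \xi_2,\ \ \xi_3+m(U)\xi_1\big),\tag{2.3}$$

with smooth functions $\ell,m$ whose form is irrelevant. In the order $2,1,3$ of the components, $J$ is triangular with unit diagonal.

### 2.2. The background solution

Let $P=p_+-\bar p$ and $U_-=U_+-Pe$. Since $\bar p>p_*$, the segment $\Gamma=[U_-,U_+]$ is a compact subset of $\mathcal O$. The set $D_\delta$ is its $\delta$-neighborhood.

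Put $g_{\rm b}(x)=x\tan\theta_-$. Above this line, let $U_{\rm b}$ be the 3-rarefaction from $U_-$ to $U_+$ centered at the origin. It solves (1.1), (1.2) with $U_0\equiv U_+$ and takes its values in $\Gamma$. This proves the first part of Theorem 1.2. Note that $\mathrm{TV}\,p_{\rm b}(x,\cdot)=P$.

### 2.3. Riemann problems near the background

The deviation of $\alpha$ from a pure 3-rarefaction is measured by

$$b(\alpha)=|\alpha_1|+|\alpha_2|+\alpha_3^- .$$

A *$\delta$-fan* $U\xrightarrow{\alpha}V$ is a self-similar Riemann solution with lower state $U$, strength $\alpha$ and upper state $V=\Phi(\alpha;U)$, such that

$$U,V\in D_\delta,\qquad b(\alpha)<\delta .$$

Its 3-rarefaction may be large. We fix a small $\delta_0$ and call $\delta_0$-fans simply *fans*.

For $\delta_0$ small, the three waves of a fan have increasing slopes, and its values lie in a fixed compact subset of $\mathcal O$. All wave slopes and flow slopes $v/u$ are then less than some $\Lambda$ in modulus. Since $p$ is constant across a 2-wave and $(z,\sigma)$ is constant across a 3-rarefaction, there is $C_0\ge1$ such that every fan satisfies

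$$|p(V)-p(U)-\alpha_3|\le C_0|\alpha_1|,\qquad \mathrm{TV}\,p\le C_0|\alpha_1|+|\alpha_3|,\qquad \mathrm{TV}(z,\sigma)\le C_0\,b(\alpha).\tag{2.4}$$

**Lemma 2.1.** *For $\delta_0$ small enough, the following hold.*

*(a) Two states $U,V$ are joined by at most one fan. In a neighborhood of*
$$\Sigma=\{(U,V)\in\Gamma\times\Gamma:\ p(U)\le p(V)\}$$
*this fan exists, and its strength $R(U,V)$ is a $C^2$ function.*

*(b) If $\delta$ is small and $V\in D_\delta$, there is a state $V^\flat$ of pressure $\bar p$ joined to $V$ by a fan of strength $(p(V)-\bar p)e$. It depends continuously on $V$, and $|V^\flat-U_-|\le C\delta$.*

*Proof.* (a) Consider the compact set $Z=\{(U,re):\ r\ge0,\ U\in\Gamma,\ U+re\in\Gamma\}$. The $C^2$ map $(U,\alpha)\mapsto(U,\Phi(\alpha;U))$ sends $Z$ bijectively onto $\Sigma$, and by (2.3) it is a local diffeomorphism at each point of $Z$. It is therefore a diffeomorphism on some neighborhood $\mathcal N$ of $Z$. Indeed, otherwise pairs of distinct points with equal images would accumulate at a single point of $Z$, contradicting local injectivity.

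Points sufficiently close to $Z$ define fans, which gives existence and regularity. Conversely, (2.4) shows that the pair $(U,\alpha)$ of a $\delta$-fan lies within $C\delta$ of $Z$. For small $\delta_0$ all fans thus lie in $\mathcal N$, which gives uniqueness.

(b) Let $a=p(V)-\bar p$. If $a\ge0$, take $V^\flat=V-ae$. If $a<0$, then $|a|<\delta$ and $|V-U_-|<\delta$. Since $\Phi_3(0;\cdot)$ is the identity, the implicit function theorem solves $\Phi_3(a;V^\flat)=V$ with $|V^\flat-V|\le C|a|$. ∎

## 3. Approximate Solutions

We use Glimm's scheme on a mesh attached to the free boundary. The approximate solutions are extended by $\bar U$ below that boundary, and $U_0$ is extended by $\bar U$ to $y<0$. Functions of $y$ are taken right-continuous.

Let $h>0$, $x_n=nh$ and $w=2\Lambda h$, and let $\vartheta=(\vartheta_n)_{n\ge0}$ be a sequence in $(0,1)$. Start from $g^h(0)=0$ and

$$U^h(0-,y)=U_0(y)\quad(y<1/h),\qquad U^h(0-,y)=U_+\quad(y\ge1/h).$$

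Suppose that $g^h(x_n)$ and $U^h(x_n-,\cdot)$ are known, and put $y_k=g^h(x_n)+kw$.

**Step 1.** For $k\ge1$, let $U^h(x_n,\cdot)$ take on the cell $[y_{k-1},y_k)$ the constant value

$$V_k=U^h(x_n-,\ y_{k-1}+\vartheta_nw).$$

Set $V_0=V_1^\flat$.

**Step 2.** For $x_n\le x\le x_{n+1}$, continue $g^h$ linearly with slope $\lambda_2(V_0)$. Above this line, define $U^h$ for $x_n<x<x_{n+1}$ by placing the fan from $V_k$ to $V_{k+1}$ at the point $(x_n,y_k)$, for each $k\ge0$.

We show in §4 that these fans always exist. They do not meet inside the strip, by the choice of $w$. The lowest one is a single 3-wave, so it lies above the boundary. On both sides of the boundary,

$$H-(g^h)'W=\big(0,\,-(g^h)'\bar p,\ \bar p,\ 0\big),\qquad \rho S\,\big(v-(g^h)'u\big)=0 .$$

Hence $U^h$ satisfies (1.1) and the entropy inequality exactly in each strip $(x_n,x_{n+1})\times\mathbb R$.

**Definition 3.1.** A *chain* is a finite sequence of fans

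$$V_0\xrightarrow{\alpha^1}V_1\xrightarrow{\alpha^2}\cdots\xrightarrow{\alpha^N}V_N,\qquad p(V_0)=\bar p,\quad V_N=U_+ .$$

The $V_k$ are its *nodes*. Its *values* are all the states that occur in its fans, ordered from below to above.

Since $V_k=U_+$ for large $k$, the fans in each strip form a chain.

## 4. Monotonicity of the Glimm Functional

### 4.1. The functional

For $K\ge1$, let $\|\alpha\|=K^2|\alpha_1|+K^3|\alpha_2|+|\alpha_3|$. We identify $\alpha_i$ with the vector whose other components vanish, so that $\|\alpha\|=\sum_i\|\alpha_i\|$.

If $\alpha$ lies below $\beta$, the waves $\alpha_i$ and $\beta_j$ *approach* when $i>j$, or when $i=j\in\{1,3\}$ and at least one of them is negative. Set

$$Q(\alpha,\beta)=\sum_{\alpha_i,\,\beta_j\ \text{approach}}\|\alpha_i\|\,\|\beta_j\|\ \le\ \|\alpha\|\,\|\beta\| .$$

For a chain, or for any finite list of vectors $\alpha^k$, define

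$$L=\sum_k\|\alpha^k\|,\qquad F=L+\sum_{k<l}Q(\alpha^k,\alpha^l).$$

The norm, and $Q$ as a function of either argument, are linear combinations with nonnegative coefficients of the five subadditive quantities

$$\alpha_1^+,\quad\alpha_1^-,\quad|\alpha_2|,\quad\alpha_3^+,\quad\alpha_3^- .\tag{4.1}$$

This gives two rules.

**(F1)** Replacing consecutive entries $\alpha,\beta$ by $\alpha+\beta$ does not raise $L$, and lowers $F$ by at least $Q(\alpha,\beta)$.

**(F2)** Adding a vector $\xi$ to one entry raises $F$ by at most $(1+L)\|\xi\|$.

### 4.2. Interaction of waves

The next lemma is the heart of the proof.

**Lemma 4.1.** *There is a constant $C_1$ with the following property. For every $K\ge1$ there is $\delta_1\in(0,\delta_0]$ such that, if $U\xrightarrow{\alpha}U'\xrightarrow{\beta}V$ are $\delta_1$-fans, then $U$ and $V$ are joined by a fan, and its strength $\omega$ satisfies*

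$$\|\omega-\alpha-\beta\|\le\frac{C_1}{K}\,Q(\alpha,\beta).$$

*Proof.* Let $Y_\tau$ be the closed $\tau$-neighborhood of the compact set

$$Y=\{(U,re,r'e):\ r,r'\ge0,\ \ U\in\Gamma,\ \ U+(r+r')e\in\Gamma\}.$$

Multiplying any $\alpha_i$ or $\beta_j$ by a factor in $[0,1]$ preserves $Y$ and does not increase distances, so it preserves $Y_\tau$.

By Lemma 2.1(a) there is $\tau_0>0$, independent of $K$, such that

$$\omega(U,\alpha,\beta)=R\big(U,\Phi(\beta;\Phi(\alpha;U))\big)$$

is $C^2$ on a neighborhood of $Y_{\tau_0}$. We may also assume that $(U,\alpha+\beta)$ defines a fan at each point there. By (2.4), the triple $(U,\alpha,\beta)$ of two consecutive $\delta_1$-fans lies in $Y_{C\delta_1}$. It is thus enough to prove the estimate on $Y_\tau$ for some $\tau=\tau(K)\in(0,\tau_0]$.

*Step 1: the effect of a 3-wave is nilpotent.* Fix a point $(U,re,r'e)$ of $Y$. There $\omega=(r+r')e$. Differentiating the identity $\Phi(\omega;U)=\Phi(\beta;U+re)$ in $\beta$ and using (2.3), we get

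$$\partial_\beta\omega=J(U)^{-1}J(U+re).$$

This also holds for slightly larger $r$, so we may differentiate in $r$:

$$(\partial_{\alpha_3}\partial_\beta\omega)\,\xi=\big(\ell_p\cdot\xi_2,\ \ 0,\ \ m_p\,\xi_1-m(U)\,\ell_p\cdot\xi_2\big),$$

where the $p$-derivatives $\ell_p,m_p$ are evaluated at $U+re$. The weighted norm of this vector is at most $C(K^2|\xi_2|+|\xi_1|)\le CK^{-1}\|\xi\|$. By uniform continuity, after doubling $C$ we can choose $\tau=\tau(K)$ so that

$$\|(\partial_{\alpha_3}\partial_\beta\omega)\,\xi\|\le\frac CK\|\xi\|\qquad\text{on }Y_\tau,\text{ for all }\xi.\tag{4.2}$$

*Step 2: summation over pairs of waves.* Let $(U,\alpha,\beta)\in Y_\tau$. For $0\le i\le3$ and $1\le j\le4$, put $\alpha_{\le i}=\sum_{k\le i}\alpha_k$, $\beta_{\ge j}=\sum_{k\ge j}\beta_k$ and

$$f_{i,j}=\omega(U,\alpha_{\le i},\beta_{\ge j})-\alpha_{\le i}-\beta_{\ge j}.$$

If $i<j$, the waves of $\alpha_{\le i}$ followed by those of $\beta_{\ge j}$ already form one fan, so $f_{i,j}=0$ by uniqueness. By (2.2), the same is true if $i=j$ and $\alpha_i,\beta_i$ do not approach.

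For $1\le i,j\le3$, define

$$E_{ij}=f_{i,j}-f_{i-1,j}-f_{i,j+1}+f_{i-1,j+1}=\int_0^1\!\!\int_0^1\partial_s\partial_t\,\omega\big(U,\ \alpha_{\le i-1}+s\alpha_i,\ \beta_{\ge j+1}+t\beta_j\big)\,ds\,dt .$$

The sum of the $E_{ij}$ telescopes to $f_{3,1}=\omega-\alpha-\beta$. If $\alpha_i$ and $\beta_j$ do not approach, all four terms of $E_{ij}$ vanish. If they approach and $i=3$, then (4.2) gives

$$\|E_{3j}\|\le\frac CK\|\alpha_3\|\|\beta_j\| .$$

If they approach and $i\le2$, then $j\le2$, so both waves carry a weight of at least $K^2$. The second derivatives of $\omega$ are bounded on $Y_{\tau_0}$, and therefore

$$\|E_{ij}\|\le CK^3|\alpha_i||\beta_j|\le\frac CK\|\alpha_i\|\|\beta_j\| .$$

Summing over the approaching pairs proves the lemma. ∎

### 4.3. Decrease of the functional

Fix $K\ge1$ so that

$$K\ge C_1(P+2),\qquad K^2\ge C_0(P+2),\tag{4.3}$$

and let $\delta_1$ be given by Lemma 4.1. The background chain has $F=L=P$. Any chain with nearly this value is close to it in the following sense.

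**Lemma 4.2.** *If a chain has $F<P+\delta$, then its values lie in $D_{C_0\delta}$, and along the chain*

$$\sum_kb(\alpha^k)<\delta,\qquad \mathrm{TV}(z,\sigma)<C_0\delta,\qquad \mathrm{TV}\,p<P+\delta .$$

*Proof.* The pressure rises by $P$ from the first node to the last. By (2.4), $P\le\sum_k(\alpha_3^k+C_0|\alpha_1^k|)$. Since $K^2-C_0\ge C_0\ge1$,

$$\delta>L-P\ge\sum_k\Big((K^2-C_0)|\alpha_1^k|+K^3|\alpha_2^k|+2(\alpha_3^k)^-\Big)\ge\sum_kb(\alpha^k).$$

Now (2.4) gives $\mathrm{TV}(z,\sigma)<C_0\delta$ and $\mathrm{TV}\,p\le L<P+\delta$. The chain ends at $U_+$, so $(z,\sigma)$ stays within $C_0\delta$ of $(z_+,\sigma_+)$. The pressure runs from $\bar p$ to $p_+$ with variation less than $P+\delta$, so it stays in $(\bar p-\delta,\,p_++\delta)$. ∎

Choose $\delta^*\in(0,1]$ so that $C_0\delta^*\le\delta_1$ and Lemma 2.1(b) applies in $D_{C_0\delta^*}$.

**Theorem 4.3.** *Consider a chain with $F<P+\delta^*$. Let $V_1',\dots,V_{N'}'$ be values of it, taken in order and possibly with repetitions, with $V'_{N'}=U_+$. Then $(V_1')^\flat,V_1',\dots,V_{N'}'$ are the nodes of a chain whose functional is at most $F$.*

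*Proof.* We pass from the old chain to the new one by finitely many operations, none of which raises $F$. Before each operation, Lemma 4.2 then guarantees that all values lie in $D_{C_0\delta^*}$ and that all fans are $\delta_1$-fans. We also have $1+L\le P+2$.

*Cutting.* First make each $V_k'$ a node, using trivial fans for repetitions. A value of a fan $\alpha$ is one of its constant states or lies inside a rarefaction. Cutting there produces two fans $\alpha',\alpha''$ with $Q(\alpha',\alpha'')=0$, and each quantity in (4.1) for $\alpha$ is the sum of those for $\alpha'$ and $\alpha''$. So $F$ is unchanged.

*Merging.* Next delete, one at a time, all nodes except $V_0$ and the $V_k'$. By Lemma 4.1, the two fans $\alpha,\beta$ at a deleted node can be replaced by one fan $\omega$. By (F1), (F2) and (4.3), the change in $F$ is at most

$$-Q(\alpha,\beta)+(P+2)\frac{C_1}{K}\,Q(\alpha,\beta)\le0 .$$

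*Reflecting.* Finally replace the first fan $V_0\xrightarrow{\alpha}V_1'$ by the fan from $(V_1')^\flat$ to $V_1'$. Since $p(V_0)=\bar p$, (2.4) shows that the new strength is $(\alpha_3+a)e$ with $|a|\le C_0|\alpha_1|$. Dropping $\alpha_1$ and $\alpha_2$ lowers $F$ by at least $K^2|\alpha_1|$. By (F2) and (4.3), the total change is at most

$$-K^2|\alpha_1|+(P+2)\,C_0|\alpha_1|\le0 .\qquad\blacksquare$$

### 4.4. Uniform estimates

**Corollary 4.4.** *If (1.3) holds with $\varepsilon_0$ small, the scheme is defined for all $x\ge0$ and all $h,\vartheta$. On $y>g^h(x)$ it satisfies*

$$U^h\in D_{C\varepsilon},\qquad \mathrm{TV}(z^h,\sigma^h)(x,\cdot)\le C\varepsilon,\qquad \mathrm{TV}\,p^h(x,\cdot)\le P+C\varepsilon .\tag{4.4}$$

*Moreover, $|(g^h)'-g_{\rm b}'|\le C\varepsilon$.*

*Proof.* At $n=0$, the states $V_k$ with $k\ge1$ lie within $C\varepsilon$ of $U_+$, and $\sum_{k\ge1}|V_{k+1}-V_k|\le C\varepsilon$. Lemma 2.1 provides the first chain, with

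$$\|\alpha^1\|\le P+C\varepsilon,\qquad \sum_{k\ge2}\|\alpha^k\|\le C\varepsilon .$$

Every term $Q(\alpha^k,\alpha^l)$ of $F$ has $l\ge2$, so $F<P+C_2\varepsilon$ for some constant $C_2$. Take $C_2\varepsilon_0\le\delta^*$.

The states sampled at $x_{n+1}$ are values of the $n$-th chain, in order. By Theorem 4.3 and induction, every chain exists and has $F<P+C_2\varepsilon$. Lemma 4.2 gives (4.4). In each strip $(g^h)'=\lambda_2(V_0)$, and $|V_0-U_-|\le C\varepsilon$ by Lemma 2.1(b). This gives the last bound. ∎

## 5. Convergence to an Entropy Solution

We return to the variables $(u,v,p,\rho)$ and regard $U^h$ as a function on the half-plane $x\ge0$. By (4.4), it is bounded and $\mathrm{TV}\,U^h(x,\cdot)\le C$, uniformly in $x,h,\vartheta$.

### 5.1. Consistency

Let $(\eta,\psi)$ be a component of $(W,H)$, or the pair $(\rho uS,\rho vS)$. Let $0\le\varphi\in C_c^\infty(\mathbb R^2)$. Since $U^h$ is an exact entropy solution in each strip,

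$$\iint_{x>0}\big(\eta(U^h)\varphi_x+\psi(U^h)\varphi_y\big)\,dx\,dy+\int_{\mathbb R}\eta(U^h(0-,y))\,\varphi(0,y)\,dy\le\sum_{n\ge0}X_n,\tag{5.1}$$

with equality for the components of $(W,H)$. Here

$$X_n=\int_{\mathbb R}\big(\eta(U^h(x_n-,y))-\eta(U^h(x_n,y))\big)\,\varphi(x_n,y)\,dy .$$

Only $O(1/h)$ of these terms are nonzero, and the variation bound gives $|X_n|\le C_\varphi h$.

Following [7], let the $\vartheta_n$ be independent and uniformly distributed. Then $X_n$ is a Borel function of $\vartheta_0,\dots,\vartheta_n$. Let $\bar X_n$ be its mean over $\vartheta_n$. Neither the cells at $x_n$ nor $U^h(x_n-,\cdot)$ depend on $\vartheta_n$. Taking the mean therefore replaces $\eta(U^h(x_n,\cdot))$ by the cell averages of $\eta(U^h(x_n-,\cdot))$. The resulting difference has integral zero on each cell, so on each cell we may subtract a constant from $\varphi$. This gives

$$|\bar X_n|\le w^2\,\|\varphi_y\|_\infty\,\mathrm{TV}\,\eta(U^h(x_n-,\cdot))\le C_\varphi h^2 .$$

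The variables $X_n-\bar X_n$ are martingale differences, hence orthogonal. Thus

$$\mathbb E\Big|\sum_nX_n\Big|^2\le C_\varphi h .$$

These bounds are summable along $h=2^{-j}$, so $\sum_nX_n\to0$ almost surely along that sequence.

Choose a countable family of nonnegative test functions such that every nonnegative test function is a $C^1$ limit of members supported in a common compact set. Fix one $\vartheta$ for which $\sum_nX_n\to0$ for every member of this family and all five pairs $(\eta,\psi)$.

### 5.2. Compactness

For $x\in[x_n,x_{n+1}]$, the state $U^h(x,y)$ is a value that $U^h(x_{n+1}-,\cdot)$ takes within distance $w$ of $y$. Hence $\|U^h(x,\cdot)-U^h(x_{n+1}-,\cdot)\|_{L^1}\le Ch$. In the same way, $\|U^h(0,\cdot)-U^h(0-,\cdot)\|_{L^1}\le Ch$. It follows that

$$\|U^h(x,\cdot)-U^h(x',\cdot)\|_{L^1(\mathbb R)}\le C(|x-x'|+h).\tag{5.2}$$

Apply Helly's theorem at rational $x$, then (5.2), and apply the Arzelà–Ascoli theorem to $g^h$. Along a subsequence of $h=2^{-j}$ we obtain $U^h(x,\cdot)\to U(x,\cdot)$ in $L^1_{\rm loc}$ for every $x$, and $g^h\to g$ locally uniformly.

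The limit $g$ is Lipschitz and satisfies (1.4), and $U=\bar U$ below its graph. Above the graph, (4.4) and lower semicontinuity of the variation give

$$U\in\overline{D_{C\varepsilon}},\qquad \mathrm{TV}\{p(x,\cdot);(g(x),\infty)\}\le P+C\varepsilon .\tag{5.3}$$

By (5.2), $\|U(x,\cdot)-U_0\|_{L^1(\mathbb R)}\le Cx$. Since $U(x,\cdot)$ has bounded variation, this forces $U(x,+\infty)=U_+$.

Passing to the limit in (5.1) and using density, we obtain for all test functions $\varphi\ge0$

$$\iint_{x>0}\big(\eta(U)\varphi_x+\psi(U)\varphi_y\big)\,dx\,dy+\int_{\mathbb R}\eta(U_0)\,\varphi(0,y)\,dy\le0 .\tag{5.4}$$

For $(W,H)$ this is an equality, and by linearity it holds for test functions of either sign. The pair $(\rho uS,\rho vS)$ vanishes at $\bar U$, so for that pair (5.4) is Definition 1.1(ii).

### 5.3. The free boundary and the end of the proof

By mollification, the equality in (5.4) holds for Lipschitz $\varphi$ with compact support in $\{x>0\}$. Take

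$$\varphi=\chi(x)\,\big(1-|y-g(x)|/\tau\big)^+,\qquad \chi\in C_c^\infty(0,\infty),$$

and let $\tau\to0$. The trace $U_g(x)$ exists for every $x$, so dominated convergence yields

$$H(U_g)-g'W(U_g)=H(\bar U)-g'W(\bar U)=(0,\,-g'\bar p,\ \bar p,\ 0)\qquad\text{for a.e. }x.\tag{5.5}$$

The first component reads $\rho(v-g'u)=0$, so $g'=v/u$. The third reads $\rho v(v-g'u)+p=\bar p$, so $p=\bar p$. These are the boundary conditions in (1.2).

By the divergence theorem, the region $y<g(x)$ and its initial line $y<0$ together contribute

$$\int_0^\infty\big(H(\bar U)-g'W(\bar U)\big)\,\varphi(x,g(x))\,dx$$

to the equality (5.4). In view of (5.5), that equality is the identity in Definition 1.1(i). Hence $(U,g)$ is an entropy solution.

Finally, for a.e. $x$ the pressure runs from $\bar p$ at $y=g(x)+$ to $p_+$ at $y=+\infty$. Its variation is therefore at least $P=\mathrm{TV}\,p_{\rm b}(x,\cdot)$. Together with (5.3), this gives (1.5) and $U\in D_{M_0\varepsilon}$ for a suitable $M_0$. Theorem 1.2 is proved. ∎

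## References

[1] D. Amadori, Initial-boundary value problems for nonlinear systems of conservation laws, *NoDEA Nonlinear Differential Equations Appl.* **4** (1997), 1–42.

[2] G.-Q. Chen, J. Kuang and Y. Zhang, Two-dimensional steady supersonic exothermically reacting Euler flow past Lipschitz bending walls, *SIAM J. Math. Anal.* **49** (2017), 818–873.

[3] G.-Q. Chen, V. Kukreja and H. Yuan, Stability of transonic characteristic discontinuities in two-dimensional steady compressible Euler flows, *J. Math. Phys.* **54** (2013), 021506.

[4] G.-Q. Chen, V. Kukreja and H. Yuan, Well-posedness of transonic characteristic discontinuities in two-dimensional steady compressible Euler flows, *Z. Angew. Math. Phys.* **64** (2013), 1711–1727.

[5] R. Courant and K. O. Friedrichs, *Supersonic Flow and Shock Waves*, Interscience, New York, 1948.

[6] M. Ding and H. Yuan, Stability of transonic jets with strong rarefaction waves for two-dimensional steady compressible Euler system, arXiv:1801.04791 (2018).

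[7] J. Glimm, Solutions in the large for nonlinear hyperbolic systems of equations, *Comm. Pure Appl. Math.* **18** (1965), 697–715.

[8] V. Kukreja, H. Yuan and Q. Zhao, Stability of transonic jet with strong shock in two-dimensional steady compressible Euler flows, *J. Differential Equations* **258** (2015), 2572–2617.

[9] P. D. Lax, Hyperbolic systems of conservation laws II, *Comm. Pure Appl. Math.* **10** (1957), 537–566.

[10] M. Lewicka, Stability conditions for strong rarefaction waves, *SIAM J. Math. Anal.* **36** (2005), 1353–1369.

[11] M. Lewicka, Lyapunov functional for solutions of systems of conservation laws containing a strong rarefaction, *SIAM J. Math. Anal.* **36** (2005), 1371–1399.

[12] S. Schochet, Sufficient conditions for local existence via Glimm's scheme for large BV data, *J. Differential Equations* **89** (1991), 317–354.

[13] B. Temple and R. Young, The large time stability of sound waves, *Comm. Math. Phys.* **179** (1996), 417–466.

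[14] W.-A. Yong, A simple approach to Glimm's interaction estimates, *Appl. Math. Lett.* **12** (1999), 29–34.

[15] Y. Zhang, Steady supersonic flow over a bending wall, *Nonlinear Anal. Real World Appl.* **12** (2011), 167–189.
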